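\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Cr}{{\mathrm{Cr}}}
\newcommand{\fam}[1]{(\mathbf{F}_{#1})}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dlog}{dlog}

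\begin{document}
\title[Stable conjugacy]{Stable conjugacy in the plane Cremona group and reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a plane Cremona transformation of finite order, a nontrivial power of which fixes a curve of genus at least two. We prove that every element stably conjugate to $g$ is conjugate to $g$, except possibly for special members of three explicit families. A similar statement holds for finite groups acting on del Pezzo surfaces. In the three families, fixed curves and cohomology groups do not separate conjugacy classes. We separate them stably by a new obstruction, obtained by reducing Brauer classes of the quotient stack to differential forms in characteristic $2$ or $3$. In particular, Blanc's automorphisms of order four with the same incompressible Burnside symbols are, very generally, not stably conjugate.
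\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}
Let $G$ be a finite group, acting faithfully on smooth projective rational surfaces $X$ and $X'$ over $k=\bC$. There are two natural equivalence relations on the resulting embeddings of $G$ into the plane Cremona group $\Cr_2$:
\begin{itemize}
\item {\em Conjugacy:} $X$ and $X'$ are equivariantly birational,
\item {\em Stable conjugacy:} $X\times\bP^m$ and $X'\times\bP^m$ are equivariantly birational for some $m$, with trivial action on $\bP^m$.
\end{itemize}
To compare the two is the equivariant form of Zariski's cancellation problem; see \cite{popov}, \cite{BP}.

Conjugacy is accessible through the Sarkisov program \cite{DI}, \cite{blanc}, \cite{PSY}. Much less is known about stable conjugacy. Cancellation can fail, since some nonlinearizable actions are stably linearizable \cite{LPR}, \cite{HT}, \cite{TZ}. The principal obstruction is the group $\rH^1(G,\Pic(X))$. For $G$ of prime order, Bogomolov and Prokhorov \cite{BP} showed that it records the genus of the fixed curve, and Prokhorov \cite{pro} used this to restrict the list of stably linearizable actions. Kresch and Tschinkel \cite{KT} computed it for all cyclic groups, as the Brauer group of the quotient stack $[X/G]$.

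The paper \cite{KT} closes with an example of Blanc \cite[Thm.\ 4]{blanc}: an automorphism $g$ of order $4$ of a del Pezzo surface of degree $1$ which is not conjugate to $g^{-1}$. The two elements have the same fixed curves with the same induced actions, isomorphic Picard modules, the same quotient stack, and the same incompressible symbols in the equivariant Burnside group. They are told apart by birational rigidity, a method which does not survive multiplication by $\bP^m$.

Our main result, Theorem~\ref{theo:main}, is a cancellation theorem which covers such pairs. For cyclic groups it reads as follows.

\medskip
\noindent
{\em Let $g\in\Cr_2$ have finite order, and suppose that a nontrivial power of $g$ fixes a curve of genus $\ge 2$. Unless $g$ is exceptional, every element of $\Cr_2$ stably conjugate to $g$ is conjugate to $g$.}
\medskip

\noindent
The exceptional elements lie in three families, of orders $3$, $4$, and $8$. They are the members that fail an explicit condition at the prime $3$, respectively $2$ (Definition~\ref{defi:good}), and a very general member is not exceptional. For instance, the automorphism $z\mapsto e^{2\pi i/3}z$ of
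$$
w^2=z^3+xy(x^4-y^4)
$$
is not conjugate to its inverse in any $\Cr_n$.

We use the individual classes in $\Br([X/G])$, and not only the isomorphism type of this group. Their residues recover the fixed curve. This leaves a twofold ambiguity in the three families, and its removal is the main point of the paper. We choose a valuation of $\bC$ whose residue characteristic $p$ divides $|G|$, so that $X\to X/G$ has inseparable reduction. The Brauer classes then reduce to differential $2$-forms, and these forms force a stable equivalence to be congruent to the identity modulo $p$. Differential forms on inseparable covers were introduced into rationality questions by Koll\'ar \cite{kollar}, and into stable rationality by Totaro \cite{totaro}. The passage from Brauer classes to forms goes back to Kato and Bloch--Kato \cite{BK}; see also \cite{BN}.

This is not a complete stable classification. For an exceptional element we only show that its stable conjugacy class consists of at most two conjugacy classes. We also do not treat actions all of whose fixed curves have genus $\le1$; these include the binary dihedral conic bundles of \cite{pro}.

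Section~\ref{sect:gen} collects background and defines the three families. In Section~\ref{sect:fixed} we state the main theorem and reduce it to these families. Section~\ref{sect:forms} attaches differential forms to Brauer classes, and Section~\ref{sect:red} completes the proof. Examples and a comparison with the Burnside formalism are in Section~\ref{sect:exam}.

\section{Generalities}
\label{sect:gen}
We work over $k=\bC$, and $\zeta_n$ denotes any primitive $n$th root of unity. A {\em fixed} curve is fixed pointwise.

\subsection{The Brauer group of the quotient stack}
\label{sect:br}
By a {\em stable equivalence} from $X$ to $X'$ we mean a map
$$
\psi\colon X\times\bP^m\dashrightarrow X'
$$
obtained from a $G$-equivariant birational map $X\times\bP^m\dashrightarrow X'\times\bP^m$ by projection. We need the following facts.
\begin{itemize}
\item[(B1)] The group $\Br([X/G])$ consists of the classes in $\Br(k(X)^G)$ whose residue along each curve $T\subset X$ is killed by the order of the generic stabilizer of $T$. Such a class is determined by these residues \cite[Prop.\ 4.2]{KT}.
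\item[(B2)] This group is a stable invariant: the projection to $X$ and the map $\psi$ identify $\Br([X/G])$ and $\Br([X'/G])$ with the same subgroup of $\Br(k(X\times\bP^m)^G)$ \cite[Sect.\ 3]{KT}.
\item[(B3)] A group $G$ of prime order $p$ fixes at most one curve of positive genus, and
$$
\Br([X/G])\cong\rH^1(G,\Pic(X))\cong(\bZ/p)^{2\mathsf g},
$$
where $\mathsf g$ is the genus of this curve, or $0$ if there is none \cite{BP}, \cite[Sect.\ 5.1]{KT}.
\end{itemize}
We write $(a,b)$ for the class of the symbol algebra of degree $p$. At a discrete valuation $v$ for which $b$ is a unit, its residue is the class of $b^{v(a)}$ modulo $p$th powers.

\subsection{Elements of prime order}
\label{sect:prime}
Let $\tau$ be an automorphism of prime order $p$, fixing a curve $\Gamma$ of genus $\ge2$ on a $\tau$-minimal rational surface $X$. By \cite{BB} and \cite{deFer}, there are four possibilities:
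\begin{itemize}
\item {\em de Jonqui\`eres:} $p=2$, $\tau$ acts fiberwise on a conic bundle, and $\Gamma$ is a bisection;
\item {\em Geiser:} $p=2$, and $X$ is the double cover of $\bP^2$ branched along the quartic $\Gamma$;
\item {\em Bertini:} $p=2$, and $X$ is the double cover of a quadric cone branched at the vertex and along the canonical curve $\Gamma$ of genus $4$;
\item $p=3$, $X$ is given by $w^2=z^3+f_6(x,y)$, and $\Gamma=\{z=0\}$ has genus $2$.
\end{itemize}
In the last three cases $X$ is a del Pezzo surface of degree $2$, $1$, $1$, and $\tau$ is central in $\Aut(X)$. Every isomorphism between the curves $\Gamma$ extends to the surfaces, and the kernel of $\Aut(X)\to\Aut(\Gamma)$ is $\langle\tau\rangle$.

\subsection{Del Pezzo surfaces of degree 1}
\label{sect:dp1}
Such a surface $X\subset\bP(3,1,1,2)$ has an equation
$$
w^2=z^3+f_4(x,y)z+f_6(x,y),\qquad f_6\ne0.
$$
Normalizing automorphisms to fix $w$ and $z$, we identify $\Aut(X)$ with the stabilizer of $(f_4,f_6)$ in $\GL_2$. This is the action on the tangent space at the base point of $|-K_X|$. The Bertini involution is the scalar $-1$. Scalars of order $3$ occur when $f_4=0$, and are the elements of order $3$ listed above.

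A nonscalar element fixes a curve if and only if it is a {\em reflection}, i.e., has eigenvalue $1$. This curve is a smooth anticanonical curve. In particular, no nontrivial automorphism fixes a rational curve.

Since $X$ is smooth along $y=0$, one of the monomials $x^4z$, $x^6$, $x^5y$ occurs in the equation, and likewise with $x$ and $y$ exchanged. Hence, for $\diag(\alpha,\beta)\in\Aut(X)$,
\begin{equation}
\label{eqn:eig}
1\in\{\alpha^4,\alpha^6,\alpha^5\beta\},\qquad 1\in\{\beta^4,\beta^6,\alpha\beta^5\}.
\end{equation}
Note that $\alpha^5\beta=\alpha\beta^5=1$ implies $\alpha^{24}=1$.

\subsection{Three families}
\label{sect:fam}
Consider the following smooth surfaces, with an automorphism $g$ of order $n$ given by its weights on $(w:x:y:z)$:
\begin{itemize}
\item[$\fam3$] $g=[1:1:1:\zeta_3]$, acting on
$$
w^2=z^3+f(x,y),\qquad f=\textstyle\sum_{i=0}^6a_ix^iy^{6-i};
$$
\item[$\fam4$] $g=[\zeta_4:1:-1:-1]$, acting on
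$$
w^2=z^3+z(a_0x^4+a_1x^2y^2+a_2y^4)+xy(b_0x^4+b_1x^2y^2+b_2y^4);
$$
\item[$\fam8$] $g=[\zeta_8:1:\zeta_8^2:\zeta_8^{-2}]$, acting on
$$
w^2=z^3+\lambda x^2y^2z+xy(x^4+y^4).
$$
\end{itemize}
As elements of $\GL_2$, these have the form $\diag(\zeta_3,\zeta_3)$, $\diag(\zeta_4,\zeta_4^{-1})$, $\diag(\zeta_8,\zeta_8^3)$. Conversely, inspection of the invariant monomials shows that every automorphism of one of these forms belongs to the corresponding family.

Let $p$ be the prime dividing $n$, and $\Gamma$ the fixed curve of $g^{n/p}$. The {\em twin} of $g$ is
$$
g^\dagger:=g^{1+n/p},
$$
that is, $g^{-1}$, $g^{-1}$, $g^5$, respectively. It acts on $\Gamma$ in the same way as $g$.

\begin{defi}
\label{defi:good}
A member of $\fam n$ is {\em good} if there is a valuation of $\bC$ of residue characteristic $p$ for which the coefficients of its equation are integral and the following quantity is a unit:
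$$
\fam3\colon\ \mathrm{disc}(f)(a_2a_4-a_1a_5),\qquad
\fam4\colon\ b_1(a_0b_2-a_2b_0),\qquad
\fam8\colon\ \lambda.
$$
An element of $\Cr_2$ is {\em exceptional} if it is conjugate to a member of one of the families, but not to a good member.
\end{defi}

Conjugate members are isomorphic, since minimal del Pezzo surfaces of degree $1$ are birationally superrigid \cite[Sect.\ 7]{DI}. A member with coefficients algebraically independent over $\bQ$ is good: extend the $p$-adic valuation so that their residues are algebraically independent.

\section{Stable conjugacy and fixed curves}
\label{sect:fixed}

\begin{theo}
\label{theo:main}
Let $\iota,\iota'\colon G\hookrightarrow\Cr_2$ be embeddings of a finite group. Let $\tau\in G$ be an element of prime order $p$ such that $\iota(\tau)$ fixes a curve $\Gamma$ of genus $\ge2$. Assume one of the following:
\begin{itemize}
\item[(i)] $\iota(G)$ is generated by one element, which is not exceptional;
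\item[(ii)] $\iota(\tau)$ is not a de Jonqui\`eres involution, and $\iota(G)$ contains no exceptional element.
\end{itemize}
If $\iota$ and $\iota'$ are stably conjugate, then they are conjugate. Moreover, an element stably conjugate to an exceptional element $g$ is conjugate to $g$ or to $g^\dagger$.
\end{theo}

In this section we reduce the theorem to a statement about twins. We begin by extracting from (B1)--(B3) a map between fixed curves.

\begin{lemm}
\label{lemm:curve}
Let $\psi$ be a stable equivalence from $X$ to $X'$, and $H\subseteq G$ a subgroup of prime order fixing a curve $C\subset X$ of positive genus. Then $H$ fixes a curve $C'\subset X'$ of the same genus, and the restriction of $\psi$ to $C\times\bP^m$ factors through a nonconstant morphism $C\to C'$. This morphism is equivariant for the centralizer of $H$.
\end{lemm}

\begin{proof}
The curve $C'$ exists by (B2) and (B3). We first make an observation. Let $T\subset X$ be an $H$-fixed curve, $\phi\colon X\times\bP^m\dashrightarrow Y$ an $H$-equivariant map to a smooth projective surface, and $\beta\in\Br([Y/H])$. The map $\phi$ is defined at the generic point of $T\times\bP^m$. Suppose that it sends this divisor into a subvariety $Z\subseteq Y^H$ which is a point or a smooth rational curve. Then $\phi^*\beta$ has no residue along $T\times\bP^m$.

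Indeed, let $R$ be the henselian local ring of the divisor, with residue field $K$. Restriction
$$
\Br([\Spec(R)/H])\to\Br([\Spec(K)/H])
$$
is an isomorphism. This follows from the Hochschild--Serre spectral sequence, since $R$ and $K$ have the same higher cohomology with coefficients in $\mathbb G_m$, and the kernel of $R^\times\to K^\times$ is uniquely divisible. The restriction of $\phi^*\beta$ comes from $\Br([Z/H])$, which vanishes by the same spectral sequence. So $\phi^*\beta$ is trivial over the henselization.

Now take $0\ne\alpha'\in\Br([X'/H])$. By (B2), $\psi^*\alpha'$ is a nonzero element of $\Br([X/H])$. By the observation, applied to the projection, it has no residue along rational fixed curves. By (B1), its residue along $C$ is nonzero. By the observation, applied to $\psi$, the divisor $C\times\bP^m$ dominates $C'$. Finally, every map from $\bP^m$ to $C'$ is constant.
\end{proof}

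In the setting of Theorem~\ref{theo:main} we obtain an isomorphism $\gamma\colon\Gamma\to\Gamma'$. In particular, $\iota(\tau)$ and $\iota'(\tau)$ are of the same type in Section~\ref{sect:prime}. The de Jonqui\`eres case is then a matter of birational classification; cf.\ \cite{blanc}.

\begin{prop}
\label{prop:dJ}
If $G$ is cyclic and $\iota(\tau)$ is a de Jonqui\`eres involution, then every embedding stably conjugate to $\iota$ is conjugate to $\iota$.
\end{prop}

\begin{proof}
The space $\rH^0(X,K_X+\Gamma)\cong\rH^0(\Gamma,K_\Gamma)$ does not depend on the smooth $\tau$-model $X$, and on a minimal one it defines the conic bundle. So $G$ preserves this fibration, whose base $B$ is the hyperelliptic quotient of $\Gamma$. An element of $G$ acting trivially on $B$ fixes the two geometric points of $\Gamma$ on the generic fiber. Its tangent eigenvalues there are mutually inverse and Galois conjugate, hence equal to $\pm1$. Thus $G/\langle\tau\rangle$ acts faithfully on $B$.

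Put $F=k(B)^G$ and write $k(\Gamma)^G=F(\sqrt h)$. By Tsen's theorem, $k(X)^G=F(v)$, and we may choose $v$ so that $\Gamma$ lies over the closed point $v^2=h$ of $\bP^1_F$. For $a\in F(v)^\times$, let $[a]\in\rH^1(F(v),G)$ be its Kummer class with values in $\langle\tau\rangle$. The class $\varphi$ of the extension $k(X)/F(v)$ ramifies only at $v^2=h$, with inertia $\langle\tau\rangle$. Therefore
$$
\varphi=[v^2-h]+\varphi_0,
$$
where $\varphi_0\in\rH^1(F,G)$ lifts the class of $k(B)/F$.

Using $\gamma$, we get the same description of the class $\varphi'$ of $k(X')$. So $\varphi'=\varphi+[\lambda]$ with $\lambda\in F^\times$. By Tsen's theorem again, $\lambda=\mu_1^2-h\mu_2^2$ with $\mu_i\in F$. The substitution $v\mapsto(\mu_1v+h\mu_2)/(\mu_2v+\mu_1)$ multiplies $v^2-h$ by $\lambda$, up to a square, and thus carries $\varphi$ to $\varphi'$.
\end{proof}

\begin{prop}
\label{prop:twin}
Suppose that $\iota(\tau)$ is not a de Jonqui\`eres involution, and that $\iota$ and $\iota'$ are stably conjugate. Then $G$ acts regularly, through $\iota$ and $\iota'$, on the del Pezzo surfaces $X$ and $X'$ of Section~\ref{sect:prime}. If these $G$-surfaces are not isomorphic, then there exist
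\begin{itemize}
\item an element $g\in\iota(G)$ belonging to $\fam3$, $\fam4$, or $\fam8$, and
\item a stable equivalence from $(X,g)$ to $(X,g^\dagger)$ inducing the identity on the fixed curve of $g^{n/p}$.
\end{itemize}
When $G$ is cyclic, $g$ can be taken to be a generator.
\end{prop}

\begin{proof}
If $\tau$ preserved a conic bundle, it would act trivially on the base, and $\Gamma$ would be a bisection. As in the previous proof, $\tau$ would be a de Jonqui\`eres involution. So a $G$-minimal model is a del Pezzo surface. It dominates a $\tau$-minimal surface $X$ of degree $\le2$. It equals $X$, because the blow-up of a point on the Geiser curve is not del Pezzo. The same applies to $X'$.

We identify $G$ with $\iota(G)$. If $X$ has degree $1$ and $G$ contains a scalar of order $3$, we take this scalar as $\tau$. We extend $\gamma$ to an isomorphism and use it to identify $X'$ with $X$. Then $\psi$ induces the identity on $\Gamma$, and
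$$
\iota'(g)=g\chi(g)
$$
for a homomorphism $\chi\colon G\to\langle\tau\rangle$. By assumption $\chi$ is nontrivial. Choose $g$ of $p$-power order with $\chi(g)\ne1$.

\medskip
\noindent
{\em Step 1: $\tau$ is not a Geiser involution.} Otherwise $g\notin\langle\tau\rangle$, since $\chi(\tau)=1$. So a power of $g$ induces an involution of $\bP^2$. One of its two lifts, $h$, fixes the elliptic curve $E$ lying over its axis, while the other lift $h\tau$ fixes no curve. By Lemma~\ref{lemm:curve}, $\chi(h)=1$, and there is a nonconstant map $E\to E$ intertwining $g$ and $g\tau$. This is impossible, as $\tau$ acts by $-1$ on $\rH^0(E,K_E)$.

\medskip
\noindent
From now on $X$ has degree $1$, $G\subset\GL_2$, and $\tau$ is a scalar.

\medskip
\noindent
{\em Step 2: $g$ commutes with no reflection $h\in G$.} Suppose it does. We may assume that $h$ has prime order; let $E$ be its fixed curve. If $\chi(h)=1$, we argue as in Step 1, since $\chi(g)$ acts nontrivially on $\rH^0(E,K_E)$.

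If $\chi(h)\ne1$, then $A:=\langle h,\tau\rangle\cong(\bZ/p)^2$. By Lemma~\ref{lemm:curve}, $h\chi(h)$ is a reflection, with fixed curve $E'\ne E$. Restricting $\psi$ to $X\times\{s\}$ for general $s$, we get an $A$-equivariant map $X\dashrightarrow X$ which is the identity on $\Gamma$ and sends $E$ to $E'$. Resolve it by equivariant blow-ups, and take $P\in\Gamma\cap E$. Over $P$, the strict transforms of $\Gamma$ and $E$ are joined by a unique, possibly empty, chain of rational curves. The group $A$ preserves each of these curves and has a fixed point on it, so a nontrivial element of $A$ fixes it. By Section~\ref{sect:dp1}, the chain is mapped to a point. Hence $P\in E'$. But $E\cap E'$ is the base point of $|-K_X|$, which is not on $\Gamma$.

\medskip
\noindent
{\em Step 3: $g$ belongs to one of the families.} A nonscalar element of order $p\in\{2,3\}$ is a reflection times a power of $\tau$. By Step 2, the elements of order $p$ in $\langle g\rangle$ are therefore scalar. So both eigenvalues $\alpha,\beta$ of $g$ have the same order $n$ as $g$. By \eqref{eqn:eig}, $n\in\{3,4,8\}$, the case $n=2$ being excluded because $\iota'$ is injective. If $n=8$, then $\beta=\alpha^3$. If $n=4$, then $\beta=\alpha^{-1}$, as $f_6\ne0$. Since $g\chi(g)$ has order $n$ and differs from $g$, it equals $g^\dagger$.

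\medskip
\noindent
{\em Step 4: cyclic $G$.} Now $g$ generates the Sylow $p$-subgroup. Suppose that $h\in G$ has prime order $\ell\ne p$. It is not a reflection, so $\ell\le3$ by \eqref{eqn:eig}. If $\ell=3$, then $X$ has an equation as in $\fam4$, and $h$ is diagonal. The monomial $x^6$ does not occur, so $h$ preserves $x^5y$ and is a scalar. This contradicts the choice of $\tau$. If $\ell=2$, then $h$ is the Bertini involution and $g$ is a scalar of order $3$. By Lemma~\ref{lemm:curve}, $g$ and $g^{-1}$ are conjugate as automorphisms of the Bertini curve. This is impossible, because $g$ is central of order $3$ in the automorphism group $\Aut(X)/\langle h\rangle$ of that curve.
\end{proof}

\section{Brauer classes and differential forms}
\label{sect:forms}
Fix a valuation $\nu$ of $k$ with residue field $\kappa$ of characteristic $p$. Its value group is divisible, and $\kappa$ is algebraically closed. Let $M=k(t_1,\dots,t_N)$, with the Gauss extension of $\nu$. This has the same value group. We write $\cO\supset\fm$ for its valuation ring and maximal ideal, and $a\mapsto\bar a$ for reduction to the residue field
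$$
\overline M=\kappa(t_1,\dots,t_N).
$$
Put $\Omega^j:=\Omega^j_{\overline M/\kappa}$. There is a homomorphism
$$
\delta\colon M^\times\to\Omega^1,\qquad \delta a:=\dlog\overline{a/\lambda},
$$
where $\lambda\in k^\times$ is any constant with $\nu(\lambda)=\nu(a)$.

The next lemma is a small part of the theory of \cite{BK}, in a form adapted to such valuations.

\begin{lemm}
\label{lemm:forms}
Let $a,a'\in M^\times$.
\begin{itemize}
\item[(i)] If $b,b'\in M^\times$ and $(a,b)=(a',b')$ in $\Br(M)$, then
$$
\delta a\wedge\delta b=\delta a'\wedge\delta b'.
$$
\item[(ii)] Let $p=2$ and $\varepsilon\in k$, with $0<\nu(\varepsilon)<\nu(4)$. Let $b,b'\in\cO$, with $\delta a\wedge d\bar b\ne0$. If $(a,1+\varepsilon b)=(a',1+\varepsilon b')$ in $\Br(M)$, then
$$
\delta a\wedge d\bar b=\delta a'\wedge d\bar b'.
$$
\end{itemize}
\end{lemm}

\begin{proof}
We have $\delta a\wedge\delta(1-a)=0$ for $a\ne1$. Indeed, one factor vanishes if $a$ or $1-a$ lies in $\fm$, the factors are equal if $\nu(a)<0$, and otherwise both are multiples of $d\bar a$. Thus $\delta$ induces a homomorphism $K_2(M)/p\to\Omega^2$. By \cite{MS}, the symbol map $K_2(M)/p\to\Br(M)$ is injective. This gives (i).

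For (ii), we may assume that $a,a'$ are units, since constants are squares. Let $D$ be the quaternion algebra, with generators satisfying $I^2=a$, $J^2=1+\varepsilon b$, $IJ=-JI$. Put
$$
\pi:=2/\sqrt\varepsilon\in\fm,\qquad Y:=(J-1)/\sqrt\varepsilon.
$$
Then
\begin{equation}
\label{eqn:rel}
Y^2+\pi Y=b,\qquad IY-YI=\pi I(1+\sqrt\varepsilon\,Y).
\end{equation}
So the $\cO$-module $\Lambda$ with basis $1,I,Y,IY$ is a ring, and $\Lambda/\pi\Lambda$ is commutative. Since $d\bar a\wedge d\bar b\ne0$, the quotient
$$
F:=\Lambda/\fm\Lambda=\overline M\big(\bar a^{1/2},\bar b^{1/2}\big)
$$
is a field of degree $4$ over $\overline M$. Every element of $D$ integral over $\cO$ lies in $\Lambda$; otherwise a scalar multiple of it would give a nonzero nilpotent in $F$.

The operation $\pi^{-1}[\,\cdot\,,\cdot\,]$ on $\Lambda$ induces an alternating $\overline M$-linear biderivation of $F$. This is a linear form on the one-dimensional space $\Omega^2_{F/\overline M}$. By \eqref{eqn:rel}, it takes the value $1$ on $\dlog\bar I\wedge d\bar Y$. The second presentation of $D$ gives integral elements $I',Y'$ satisfying the analogous relations. Hence
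$$
\dlog\bar I\wedge d\bar Y=\dlog\bar I'\wedge d\bar Y'\quad\text{in }\Omega^2_{F/\overline M}.
$$
Squaring is a ring homomorphism $F\to\overline M$ taking $\overline M$ to $\overline M{}^2$. It induces a map $\Omega^2_{F/\overline M}\to\Omega^2$, which turns this equality into the assertion.
\end{proof}

\section{Reduction modulo $p$}
\label{sect:red}

\begin{theo}
\label{theo:twin}
Let $(X,g)$ be a good member of $\fam3$, $\fam4$, or $\fam8$. There is no stable equivalence from $(X,g)$ to $(X,g^\dagger)$ which induces the identity on $\Gamma$.
\end{theo}

Theorem~\ref{theo:main} follows from this and Propositions~\ref{prop:dJ} and~\ref{prop:twin}.

Throughout the section, we suppose that $\psi\colon X\times\bP^m\dashrightarrow X$ is such an equivalence, and we derive a contradiction. We let $\nu$ be a valuation as in Definition~\ref{defi:good}, and $s=(s_1,\dots,s_m)$ affine coordinates on $\bP^m$. For a function $a$ on $X$, we write $a$ for its pullback under the projection, and $a':=\psi^*a$. We omit bars on the coordinates that define the Gauss valuation.

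\subsection{Order three}
For a binary cubic form $c=\sum c^{(j)}x^jy^{3-j}$ over $\kappa$, we have
\begin{equation}
\label{eqn:dc}
dc=\ell_c(x,y)(y\,dx-x\,dy),\qquad \ell_c:=c^{(1)}y-c^{(2)}x.
\end{equation}

\begin{lemm}
\label{lemm:ord}
There are two decompositions $f=c_i^2+q_i^3$, $i=1,2$, with $\nu$-integral forms $c_i,q_i$ of degrees $3$ and $2$, such that $\ell_{\bar c_1}$ and $\ell_{\bar c_2}$ are linearly independent.
\end{lemm}

\begin{proof}
The curve $\Gamma\colon w^2=f$ has smooth reduction $\overline\Gamma$. This reduction is ordinary, since its Cartier--Manin matrix has determinant $\bar a_2\bar a_4-\bar a_1\bar a_5$.

Let $\bar L\in\Pic(\overline\Gamma)$ have order $3$. The $3$-torsion of the relative Jacobian is finite and flat, so $\bar L$ lifts to a class $L$ of order $3$ on $\Gamma$. Choose $\Delta\in|K_\Gamma+L|$. Then $3\Delta$ is cut out by a form $\mu w-c$, with $c$ cubic, which we scale to be integral with nonzero reduction. If $\bar\mu=0$, then $\bar\Delta$ is invariant under the hyperelliptic involution, and $\bar L=-\bar L$, which is false. So we may take $\mu=1$. Taking norms to $\bP^1$, we see that $f-c^2$ is a cube $q^3$, and $q$ is integral.

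The logarithmic differential attached to $\bar L$ is $\dlog(w-\bar c)$, in the chart $y=1$. Since $(w-\bar c)(w+\bar c)$ is a cube on $\overline\Gamma$, it equals $-d\bar c/w=-\ell_{\bar c}\,dx/w$. On an ordinary curve these differentials span the regular differentials \cite{serre}.
\end{proof}

In the chart $y=1$, put
$$
M:=k(X\times\bP^m)^{\langle g\rangle}=k(x,w,s),\qquad t:=z^3=w^2-f,
$$
with the Gauss valuation in $x,w,s$. Then $d\bar t\wedge dx\ne0$; in particular, $\bar t$ is not a cube. Since $\psi$ intertwines $g$ and $g^2$, we have $x',w'\in M$ and $z'=\sigma z^2$ with $\sigma\in M$. Thus
\begin{equation}
\label{eqn:tw3}
w'^2-f(x',y')=\sigma^3t^2,\qquad y'=1.
\end{equation}

Let $f=c^2+q^3$ be one of the two decompositions. The class
$$
\alpha:=(t,w-c)
$$
has no residue away from $\Gamma$. Indeed, $t=-q^3$ on the curve $w=c$, and along $y=0$ the orders of both entries are divisible by $3$. So $\alpha\in\Br([X/\langle g\rangle])$, by (B1). By (B2), this group also contains $\psi^*\alpha=2(t,w'-c')$. As $\psi$ induces the identity on $\Gamma$, the classes $(t,w'-c')$ and $\alpha$ have the same residue along $\Gamma$. By (B1),
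\begin{equation}
\label{eqn:eq3}
(t,w'-c')=(t,w-c).
\end{equation}

We rescale $(x',y',w',\sigma)$ by a constant, with weights $(1,1,3,2)$, so that $x',y',w'$ lie in $\cO$ but not all in $\fm$. This preserves \eqref{eqn:eq3} and the equation in \eqref{eqn:tw3}, and now $\sigma\in\cO$. We have
\begin{equation}
\label{eqn:norm}
(w-c)(w+c)=t+q^3,\qquad (w'-c')(w'+c')=\sigma^3t^2+q'^3.
\end{equation}
Write $\equiv$ for congruence modulo $\overline M\,d\bar t$ in $\Omega^1$, and put $\theta:=\delta(w-c)$. By \eqref{eqn:norm}, $\delta(w+c)\equiv-\theta$. Solving for $d\bar c$ and $dw$ gives
\begin{equation}
\label{eqn:theta}
d\bar c\equiv-w\theta,\qquad dw\equiv-\bar c\,\theta.
\end{equation}
In particular, $\theta\equiv-\ell_{\bar c}(x,1)\,dx/w\not\equiv0$. By \eqref{eqn:eq3} and Lemma~\ref{lemm:forms}(i), $\delta(w'-c')\equiv\theta$. The second product in \eqref{eqn:norm} is the norm of $q'+\sigma z^2$ from $M(z)$. So $(t,w'+c')=-(t,w'-c')$, and $\delta(w'+c')\equiv-\theta$.

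We claim that $w'\pm c'$ are both units. Otherwise $\bar\sigma^3\bar t^2+\bar q'^3=0$. As $\bar t$ is not a cube, this means $\bar\sigma=\bar q'=0$, and $\bar w'=\pm\bar c'$. By the normalization, $(\bar x',\bar y')\ne(0,0)$. Since $\bar f$ is squarefree, $\bar q\ne0$, and $\bar c$, $\bar q$ have no common root. So $(\bar x':\bar y')\in\bP^1(\kappa)$, and $\bar c'$ is a nonzero cube. Then one of $w'\pm c'$ reduces to a nonzero cube and is killed by $\delta$, a contradiction.

The computation leading to \eqref{eqn:theta} therefore applies to the primed functions:
$$
d\bar c'\equiv-\bar w'\theta,\qquad d\bar w'\equiv-\bar c'\theta.
$$
Here $\bar w'\ne0$, since otherwise the second congruence would give $\bar c'=0$ as well. With $\varpi:=\bar y'd\bar x'-\bar x'd\bar y'$, the first congruence and \eqref{eqn:dc} yield
$$
\ell(\bar x',\bar y')\,\varpi\equiv\frac{\bar w'}{w}\,\ell(x,1)\,dx.
$$
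This holds for $\ell=\ell_{\bar c_1}$ and $\ell=\ell_{\bar c_2}$, hence for all linear forms $\ell$ over $\kappa$. It follows that $\bar y'\ne0$ and $\bar x'=x\bar y'$. Then $\varpi=\bar y'^2dx$, and so $\bar w'=\bar y'^3w$. In other words, on the quotient $X/\langle g\rangle=\bP(3,1,1)$, the map $\psi$ reduces to the identity. Now \eqref{eqn:tw3} gives
$$
\bar\sigma^3\bar t^2=\bar y'^6\,\bar t,
$$
and $\bar t$ is a cube. This contradiction proves Theorem~\ref{theo:twin} for $\fam3$.

\subsection{Brauer classes for orders four and eight}
\label{sect:common}
A surface in $\fam8$ also belongs to $\fam4$, with $a_1=\lambda$, $b_0=b_2=1$, and the other coefficients zero. In both cases, let $H\subseteq\langle g\rangle$ be the subgroup of order $4$. Put
$$
u:=z/(xy),\qquad r:=y/x,\qquad \xi:=r^2,\qquad v:=w/x^3.
$$
The equation of $X$ becomes
\begin{equation}
\label{eqn:Q}
v^2=rQ,\qquad Q:=C\xi^2+P\xi+A,
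\end{equation}
where
$$
A=a_0u+b_0,\qquad P=u^3+a_1u+b_1,\qquad C=a_2u+b_2.
$$
We take
$$
M:=k(X\times\bP^m)^H=k(u,\xi,s),
$$
with the Gauss valuation in $u,\xi,s$. Then $u'\in M$, and
$$
r'=\rho r,\qquad \xi'=\rho^2\xi,\qquad\text{with }\rho\in M.
$$
In particular, $\delta\xi'=\delta\xi\ne0$.

\begin{lemm}
\label{lemm:class}
Let $e_1,e_2$ be roots of $P^2-4AC$, and $h:=(u-e_1)/(u-e_2)$. Then
$$
(Q',h')=(Q,h)\quad\text{in }\Br(M).
$$
\end{lemm}

\begin{proof}
Let $T\ne\Gamma$ be an irreducible curve on $X$. If $xy=0$ on $T$, then $u$ has a pole along $T$, and $h$ restricts to $1$. Otherwise $Q$ is a unit along $T$. So is $h$, unless $u=e_i$ on $T$; in that case $Q$ restricts to $Q(e_i,\xi)$, which is a square in $k[\xi]$. Thus $(Q,h)$ has no residue along $T$, and lies in $\Br([X/H])$. By (B2), so does $(Q',h')$.

The functions $v$ and $v'$ change sign under the Bertini involution, so they have odd order along $\Gamma\times\bP^m$. By \eqref{eqn:Q}, $Q$ and $Q'$ have odd order for the corresponding valuation of $M$. Since $h'=h$ on $\Gamma\times\bP^m$, the two classes have the same residue, and we conclude by (B1).
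\end{proof}

From now on, $\equiv$ denotes congruence modulo $\overline M\,du$. We have
\begin{equation}
\label{eqn:dQ}
\delta Q\equiv\frac{\bar P\xi}{\bar Q}\,\delta\xi\not\equiv0.
\end{equation}

\begin{lemm}
\label{lemm:xi}
Suppose that $u'\in\cO$, $\bar u'=u$, and $\delta Q'\equiv\delta Q$. Then $\rho$ is a unit, and
$$
\bar\rho=1\qquad\text{or}\qquad(\xi\bar\rho)^2=\bar A/\bar C.
$$
\end{lemm}

\begin{proof}
In both families, $\bar A$ and $\bar C$ are nonzero. If $\nu(\xi')>0$, then $\delta Q'=\delta A\equiv0$. If $\nu(\xi')<0$, then $\delta Q'=\delta C\equiv0$. Both contradict \eqref{eqn:dQ}. So $\xi'$ and $\rho$ are units, and
$$
d\bar Q'\equiv\bar P\bar\xi'\,\delta\xi\not\equiv0.
$$
Hence $Q'$ is a unit. Comparing with \eqref{eqn:dQ}, we get $\bar\xi'\bar Q=\xi\bar Q'$, that is,
$$
(\xi+\bar\xi')(\bar C\xi\bar\xi'+\bar A)=0.\qedhere
$$
\end{proof}

\subsection{Order four}
Since $b_1$ is a unit, $\bar P$ is separable. So $P^2-4AC$ has roots $e_1,e_2,e_3$ with distinct reductions. Put $h_{ij}:=(u-e_i)/(u-e_j)$. By Lemmas~\ref{lemm:class} and~\ref{lemm:forms}(i), for $i\ne j$,
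\begin{equation}
\label{eqn:forms4}
\delta Q'\wedge\delta h_{ij}'=\frac{\bar e_i+\bar e_j}{(u+\bar e_i)(u+\bar e_j)}\,\delta Q\wedge du\ne0.
\end{equation}
If $u'$ reduced to a point of $\bP^1(\kappa)$, then some $h_{ij}'$ would reduce to a nonzero constant, contrary to \eqref{eqn:forms4}. So $u'\in\cO$ and $\bar u'\notin\kappa$. The left side of \eqref{eqn:forms4} is then given by the same expression as the right side, with $\bar u'$ and $Q'$ in place of $u$ and $Q$. Dividing the relations for $(1,2)$ and $(1,3)$, we find
$$
\frac{\bar u'+\bar e_3}{\bar u'+\bar e_2}=\frac{u+\bar e_3}{u+\bar e_2}.
$$
Thus $\bar u'=u$, and \eqref{eqn:forms4} gives $\delta Q'\equiv\delta Q$. Since $a_0b_2-a_2b_0$ is a unit, $\bar A/\bar C$ has degree $1$ in $u$ and is not a square. Lemma~\ref{lemm:xi} shows that $\bar\rho=1$.

On the other hand, $\psi$ intertwines $g$ and $g^{-1}$, so $vv'\in M$. By \eqref{eqn:Q},
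$$
(vv')^2=\rho\,\xi\,QQ'.
$$
Applying $\delta$, we obtain $\delta\xi\equiv0$, which is absurd. This proves Theorem~\ref{theo:twin} for $\fam4$.

\subsection{Order eight}
Now $A=C=1$ and $\bar P=u(u+\beta)^2$, where $\beta^2=\bar\lambda\ne0$. The roots of $P^2-4$ have only two distinct reductions, so we need both parts of Lemma~\ref{lemm:forms}.

Let $e_0,e_1$ be roots of $P-2$ reducing to $0$ and $\beta$, and let $e_2$ be a root of $P+2$ reducing to $\beta$. The number $4=P(e_1)+2$ is the product of the differences between $e_1$ and the three roots of $P+2$. One of these differences is a unit, and the other two have positive valuation. Hence $\varepsilon:=e_1-e_2$ satisfies $0<\nu(\varepsilon)<\nu(4)$. We apply Lemma~\ref{lemm:class} to
$$
h_0:=\frac{u-e_0}{u-e_1},\qquad h_2:=\frac{u-e_2}{u-e_1}=1+\frac{\varepsilon}{u-e_1}.
$$

By Lemma~\ref{lemm:forms}(i), $\delta Q'\wedge\delta h_0'=\delta Q\wedge\delta h_0\ne0$. So $u'\in\cO$, and either $\bar u'\notin\kappa$ or $\bar u'\in\{0,\beta\}$. Suppose the latter. Then $P(u')\in\fm$. Moreover, $\xi'$ does not reduce to $1$, because $\delta\xi'\ne0$. Therefore the first term in
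$$
Q'=(\xi'+1)^2+(P(u')-2)\xi'
$$
has strictly smaller valuation than the second, and $\delta Q'=0$, a contradiction. So $\bar u'\notin\kappa$, and the two parts of Lemma~\ref{lemm:forms} give
$$
\frac{\delta Q'\wedge d\bar u'}{\bar u'(\bar u'+\beta)}=\frac{\delta Q\wedge du}{u(u+\beta)},\qquad
\frac{\delta Q'\wedge d\bar u'}{(\bar u'+\beta)^2}=\frac{\delta Q\wedge du}{(u+\beta)^2}.
$$
It follows that $\bar u'=u$ and $\delta Q'\equiv\delta Q$. By Lemma~\ref{lemm:xi}, $\bar\rho=1$ or $\bar\rho=1/\xi$.

The element $g$ acts on $M$ by $(u,\xi)\mapsto(-u,-\xi)$. If $a\in M^\times$ satisfies $g^*a=(-1)^ja$, then $a$ is a quotient of two polynomials whose monomials have total degree in $(u,\xi)$ congruent to $j$, respectively $0$, modulo $2$. Therefore
\begin{equation}
\label{eqn:parity}
\langle\delta a,\,u\partial_u+\xi\partial_\xi\rangle=j\quad\text{in }\overline M.
\end{equation}
Since $\psi$ intertwines $g$ and $g^5$, we have $g^*\rho=\rho$, and $\sigma:=v'/v\in M$ satisfies $g^*\sigma=-\sigma$. By \eqref{eqn:parity}, $\bar\rho\ne1/\xi$. Hence $\bar\rho=1$ and $\bar Q'=\bar Q$. But then $\sigma^2=\rho Q'/Q$ gives $\bar\sigma=1$, contradicting \eqref{eqn:parity}. This completes the proof of Theorem~\ref{theo:twin}, and of Theorem~\ref{theo:main}.

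\begin{rema}
In each case we recovered a coordinate as the ratio of two $2$-forms. This is where genus $\ge2$ is used. For an element of prime order fixing an elliptic curve, the analogous construction gives a single form, up to scalars.
\end{rema}

\section{Examples and comparison with the Burnside group}
\label{sect:exam}

\begin{coro}
\label{coro:twin}
Let $(X,g)$ be a good member of one of the three families. In the case of $\fam4$, assume that no automorphism of $X$ exchanges the curves $x=0$ and $y=0$. Then $g$ and $g^\dagger$ are not stably conjugate.
\end{coro}

\begin{proof}
Otherwise, by Proposition~\ref{prop:twin} and Theorem~\ref{theo:twin}, they are conjugate in $\Aut(X)\subset\GL_2$. For $n=3$ and $n=8$ they have different eigenvalues. For $n=4$, a conjugating matrix exchanges the two eigenlines.
\end{proof}

\begin{exam}
The corollary applies to the following surfaces, with $n=3$, $4$, $8$, respectively:
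\begin{align*}
w^2&=z^3+xy(x^4-y^4),\\
w^2&=z^3+x^4z+xy^3(x^2+y^2),\\
w^2&=z^3+x^2y^2z+xy(x^4+y^4).
\end{align*}
On the second surface, the curve $x=0$ is cuspidal and the curve $y=0$ is smooth.
\end{exam}

Twins generate the same group. They therefore have the same quotient stack, and the same Brauer group and unramified cohomology groups. They have the same fixed curves, with the same induced actions. Their Picard modules are isometric, because generators of a cyclic subgroup of the Weyl group $W(\mathsf E_8)$ are conjugate.

The equivariant Burnside group \cite{BnG} records one more datum, the character by which the stabilizer acts on the normal bundle of a fixed curve. For surfaces, this character is part of an incompressible symbol when the curve has positive genus \cite[Sect.\ 6]{KT}. There is no formal reason for it to be a stable invariant, since the divisor $\Gamma\times\bP^m$ is ruled and may be contracted. Our results show the following.
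\begin{itemize}
\item For good members of $\fam3$, the normal character is a stable invariant. The stable conjugacy class determines, and is determined by, the incompressible symbol.
\item For very general members of $\fam4$, the elements $g$ and $g^{-1}$ have the same incompressible symbols \cite[Exa.\ 6.2]{KT}, and yet they are not stably conjugate. So the incompressible symbols do not determine the stable conjugacy class of an element of finite order.
\end{itemize}

\end{document}
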